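# Universal (co)acting Hopf monoids: an exact existence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore, Gordienko and Vercruysse proved that universal comeasuring monoids, coacting bimonoids and coacting Hopf monoids exist in a braided monoidal category satisfying a list of sufficient conditions. We obtain a stronger conclusion from three weaker conditions. Two of them are necessary in any category with a terminal object, and the third is necessary in additive categories, where we therefore obtain an exact criterion. We also show that Hopf monoids are both reflective and coreflective among bimonoids in every locally presentable braided monoidal category with accessible tensor product, without any flatness assumption. Over a commutative ring, the exact condition on the coacting side is that the underlying module be flat and Mittag-Leffler.

## 1. Introduction

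### 1.1 The problem

Throughout, $\mathcal C$ is a locally small braided monoidal category, written as if strict, with unit $\mathbf 1$ and braiding $c$. We write $X$ for $\mathrm{id}_X$ in tensor products.

Let $\Omega$ be a set with maps $s,t:\Omega\to\mathbb Z_{\ge0}$. An *$\Omega$-magma* is an object $A$ with morphisms $\omega_A:A^{\otimes s(\omega)}\to A^{\otimes t(\omega)}$ for $\omega\in\Omega$. For a monoid $Q$ and a morphism $\sigma:A\to B\otimes Q$, define $\sigma^{[n]}:A^{\otimes n}\to B^{\otimes n}\otimes Q$ by
$$\sigma^{[0]}=u,\qquad \sigma^{[n+1]}=(B^{\otimes (n+1)}\otimes\mu)(B^{\otimes n}\otimes c_{Q,B}\otimes Q)(\sigma^{[n]}\otimes\sigma).$$
If $A$ and $B$ are $\Omega$-magmas, $\sigma$ is a *comeasuring* when
$$\sigma^{[t(\omega)]}\,\omega_A=(\omega_B\otimes Q)\,\sigma^{[s(\omega)]}\qquad\text{for all }\omega\in\Omega. \tag{1}$$

Fix a morphism $\rho:A\to B\otimes U$. We consider three categories.

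* $\mathsf M(\rho)$ consists of the pairs $(Q,\tau)$, where $Q$ is a monoid and $\tau:U\to Q$ is a morphism such that $(B\otimes\tau)\rho$ is a comeasuring. Its morphisms are monoid homomorphisms under $U$.
* Suppose that $A=B$, that $U$ is a comonoid and that $\rho$ is a comodule structure. Then $\mathsf B(\rho)$ consists of such pairs with $Q$ a bimonoid and $\tau$ a comonoid homomorphism. Its morphisms are bimonoid homomorphisms under $U$.
* $\mathsf H(\rho)$ is the full subcategory of $\mathsf B(\rho)$ on the pairs with $Q$ a Hopf monoid.

Their initial objects are the *universal comeasuring monoid*, the *universal coacting bimonoid* and the *universal coacting Hopf monoid* of $\rho$.

The morphism $\rho$ is a *tensor epimorphism* if $(B\otimes f)\rho=(B\otimes g)\rho$ implies $f=g$. For such $\rho$, finding these initial objects is the lifting problem of [AGV]. The main conclusions of that paper are the following statements about $\mathcal C$, each quantified over all $\Omega$ and all $\Omega$-magmas.

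* **(LM)** For every tensor epimorphism $\rho$, the category $\mathsf M(\rho)$ is empty or has an initial object.
* **(LB)** For every tensor-epimorphic comodule structure $\rho$, the category $\mathsf B(\rho)$ has an initial object.
* **(LH)** For every tensor-epimorphic comodule structure $\rho$, the category $\mathsf H(\rho)$ has an initial object.

Let $\mathcal C^\vee$ be the opposite category with the reversed tensor product. Measurings and actions in $\mathcal C$ are comeasurings and coactions in $\mathcal C^\vee$ [AGV, §5.1]. So every general statement below has a dual for actions.

### 1.2 Known results

The classical constructions over a field are due to Sweedler [S], Manin [M] and Tambara [Tam], and were unified in [AGV2]. To my knowledge, the best general theorem is that of Agore, Gordienko and Vercruysse [AGV]. It uses the following properties, in their numbering.

* **P1:** $\mathcal C$ is complete.
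* **P2:** $\mathcal C$ has countable colimits, including finite ones.
* **P3:** $\mathcal C$ has (epi, extremal mono) factorizations with diagonal fill-in.
* **P4\*:** $\mathcal C$ is cowellpowered.
* **P5:** every functor $M\otimes-$ preserves monomorphisms.
* **P5\*:** every functor $M\otimes-$ preserves epimorphisms.
* **P8:** for nonempty families, every canonical morphism $M\otimes\prod Y_i\to\prod(M\otimes Y_i)$ is monic.
* **P10:** free monoids exist.

They prove (LM) and (LB) from all of these except P2 [AGV, Theorem 4.24, Corollary 4.37]. They prove (LH) from all eight [AGV, Corollary 4.43]. No converse is given. Since P5 and P5\* are both required, neither these theorems nor their duals apply to abelian groups.

The passage from bimonoids to Hopf monoids needs adjoints to the inclusion $\mathrm{Hopf}(\mathcal C)\subseteq\mathrm{Bimon}(\mathcal C)$. The known general results assume exactness of the tensor product.

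* [AGV, Theorem 4.6] gives a left adjoint under P1, P2, P3, P4\*, P5\* and P10. The dual hypotheses give a right adjoint.
* Porst [P] treats locally finitely presentable symmetric categories whose tensor square and cube preserve directed colimits. He obtains a right adjoint if tensor squaring preserves extremal epimorphisms, and a left adjoint if it preserves extremal monomorphisms.
* Großkopf and Vercruysse [GV] prove a many-object version under a flatness assumption.

Finally, unrestricted universal measuring comonoids between *monoids* exist in locally presentable closed braided categories [HLV]. Combined with [P], this gives unrestricted universal acting Hopf monoids for monoids in the closed symmetric, locally finitely presentable case.

### 1.3 New results

A member of a class of morphisms with a common domain is *universal* if every member factors through it uniquely. Our first two conditions are:

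* **(F)** The forgetful functor $\mathrm{Mon}(\mathcal C)\to\mathcal C$ has a left adjoint $F$, with unit $\eta$.
* **(R)** Let $Q$ be a monoid and $p:Q\to W$ an epimorphism of $\mathcal C$. Then the class of monoid homomorphisms out of $Q$ that factor through $p$ in $\mathcal C$ has a universal member in $\mathrm{Mon}(\mathcal C)$.

For the third, take a small family of pairs $f_i,g_i:X_i\to M_i\otimes W$, and consider the system
$$(M_i\otimes z)f_i=(M_i\otimes z)g_i\qquad\text{for all }i. \tag{2}$$
The unknown is a morphism $z:W\to Y$ with arbitrary codomain. Call a class of objects *eliminable* if every system (2) that has a solution, and whose $M_i$ all lie in the class, has a universal solution. A universal solution is an epimorphism, because solutions are closed under postcomposition.

* **(E)** The class of all objects is eliminable.

**Theorem A (existence).** *Assume (F) and (R).*

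1. *If $\{B^{\otimes t(\omega)}:\omega\in\Omega\}$ is eliminable, then for every morphism $\rho:A\to B\otimes U$ the category $\mathsf M(\rho)$ is empty or has an initial object.*
2. *If moreover $A=B$ and $\rho$ is a comodule structure, then $\mathsf M(\rho)$ has an initial object, and it underlies an initial object of $\mathsf B(\rho)$.*
3. *If $\mathcal C$ has equalizers and countable colimits, then $\mathrm{Hopf}(\mathcal C)$ is reflective in $\mathrm{Bimon}(\mathcal C)$. In the situation of part 2, $\mathsf H(\rho)$ then has an initial object.*

The hypotheses of [AGV] imply (F), (R) and (E), by Proposition 6. So Theorem A contains their existence theorems for these universal objects. It also goes further in three ways: $\rho$ is arbitrary, P5\* is not needed, and P5 and P8 are replaced by a condition on the powers of the single object $B$.

Call $\mathcal C$ *additive* if it is an additive category and $\otimes$ is additive in each variable.

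**Theorem B (exact criterion).**

1. *If $\mathcal C$ has a terminal object, then (LM) implies (F) and (R).*
2. *If $\mathcal C$ is additive, complete and cocomplete, then*
$$\mathrm{(LM)}\iff \mathrm{(F)},\ \mathrm{(R)}\text{ and }\mathrm{(E)}.$$
*When (F) and (R) hold in such a category, (LM), (LB), (LH) and (E) are all equivalent.*
3. *If $\mathcal C$ is in addition abelian and wellpowered, then (E) is equivalent to the conjunction of P5 and P8.*

I do not claim that (E) is necessary outside the additive setting.

Borrowing a term from [GV], call $M$ *very flat* if $M\otimes-$ preserves nonempty small jointly monic families.

**Theorem C (locally presentable categories).** *Let $\mathcal C$ be locally presentable, and suppose that $X\mapsto X^{\otimes2}$ and $X\mapsto X^{\otimes3}$ are accessible functors. (This is automatic if $\mathcal C$ is closed.)*

1. *$\mathrm{Hopf}(\mathcal C)$ is both reflective and coreflective in $\mathrm{Bimon}(\mathcal C)$.*
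2. *All conclusions of Theorem A hold whenever $B$ is very flat.*
3. *If $\mathcal C$ is closed, the duals of all conclusions of Theorem A hold for all $\Omega$-magmas. In particular, every $\Omega$-magma has a terminal Hopf monoid action.*

Part 1 removes symmetry, finite presentability and both exactness assumptions from Porst's adjunctions. Part 3 covers modules and chain complexes over any commutative ring, and Banach spaces with contractions and the projective tensor product.

**Theorem D (commutative rings).** *Let $k$ be a commutative ring and $\mathcal C=k\text{-}\mathrm{Mod}$. For a module $M$ the following are equivalent.*

1. *$M$ is flat and Mittag-Leffler.*
2. *For every $n$, every $\Omega$-magma structure on $M\oplus k^n$ and every comodule structure $\rho$ on it, each of $\mathsf M(\rho)$, $\mathsf B(\rho)$, $\mathsf H(\rho)$ has an initial object.*
3. *For every $n$, every commutative associative unital algebra structure on $M\oplus k^n$ and every tensor-epimorphic comodule structure $\rho$ on it, at least one of these three categories has an initial object.*

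*Each of (LM), (LB), (LH) holds in $k\text{-}\mathrm{Mod}$ if and only if $k$ is a finite product of fields.*

Section 7 shows that, for bialgebras, the restriction imposed by $\rho$ cannot be dropped for any infinite-dimensional unital associative algebra over a field.

## 2. Hopf envelopes

Recall that $\mathrm{Mon}(\mathcal C)$ is monoidal and that bimonoids are its comonoids. The following is a formal version of an argument going back to Sweedler.

Fix a family of comonoids $(U_n)$. Consider the pairs $(Q,(\tau_n:U_n\to Q))$ with $Q$ a monoid, and the monoid homomorphisms commuting with the $\tau_n$. They form a monoidal category with unit $(\mathbf 1,(\varepsilon))$ and product
$$(Q,(\tau_n))\otimes(Q',(\tau'_n))=\bigl(Q\otimes Q',((\tau_n\otimes\tau_n')\Delta)\bigr).$$
Its comonoids are exactly the pairs in which $Q$ is a bimonoid and all $\tau_n$ are comonoid homomorphisms.

**Lemma 1.** *Let $\mathcal D$ be a full subcategory of this category that contains the unit and is closed under the product. An initial object of $\mathcal D$ has a unique comonoid structure, and it is initial among the comonoids of $\mathcal D$.*

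*Proof.* An initial object $I$ has unique morphisms to $I\otimes I$ and to the unit. The comonoid axioms, and the axioms for a comonoid homomorphism out of $I$, are equations between morphisms with domain $I$. They therefore hold. ∎

Convolution is $a*b=\mu(a\otimes b)\Delta$. It is preserved by precomposition with comonoid homomorphisms and by postcomposition with monoid homomorphisms. Write $Q^{\rm op}$ for the monoid $(Q,\mu c_{Q,Q},u)$.

Let $K$ be a bimonoid and $Q$ a monoid. For $a:K\to Q$, put $a_1=a\otimes\varepsilon$ and $a_2=\varepsilon\otimes a$. The assignments sending $a$ to $a_1$, $a_2$, $a\mu$ and $au$ are homomorphisms of convolution monoids. Since $\Delta_{K\otimes K}=(K\otimes c\otimes K)(\Delta\otimes\Delta)$, we have
$$a_1*b_2=\mu(a\otimes b),\qquad b_2*a_1=\mu c_{Q,Q}(a\otimes b). \tag{3}$$

**Lemma 2.** *If a monoid homomorphism $f:K\to Q$ has a convolution inverse $g$, then $g:K\to Q^{\rm op}$ is a monoid homomorphism.*

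*Proof.* We have $f\mu=f_1*f_2$. Taking inverses gives $g\mu=g_2*g_1=\mu c(g\otimes g)$. Also $gu$ is the inverse of $fu=u$, so $gu=u$. ∎

The next lemma expresses the classical principle that the antipode identities can be checked on generators. Its proof needs no exactness of $\otimes$.

**Lemma 3.** *Suppose that $\mathcal C$ has equalizers. Let $H$ be a bimonoid and $S:H\to H^{\rm op}$ a monoid homomorphism. Then the equalizer of $S*\mathrm{id}$ and $u\varepsilon$ is a submonoid of $H$. So is the equalizer of $\mathrm{id}*S$ and $u\varepsilon$.*

*Proof.* Let $\mu^{(3)}$ be the threefold product, and put
$$\Phi=\mu^{(3)}(S\otimes H\otimes H)(c\otimes H)(H\otimes\Delta),$$
$$\Psi=\mu^{(3)}(H\otimes H\otimes S)(H\otimes c)(\Delta\otimes H).$$
For any $a:H\to H$, formula (3), the counit axioms and the naturality of $c$ give
$$S_2*a_1*\mathrm{id}_2=\Phi(a\otimes H),\qquad \mathrm{id}_1*a_2*S_1=\Psi(H\otimes a).$$

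Let $T=S*\mathrm{id}$. By (3) we have $S\mu=S_2*S_1$ and $\mu=\mathrm{id}_1*\mathrm{id}_2$. Hence
$$T\mu=S_2*T_1*\mathrm{id}_2=\Phi(T\otimes H),\qquad \Phi(u\varepsilon\otimes H)=S_2*\mathrm{id}_2=\varepsilon\otimes T.$$
Let $e:E\to H$ be the equalizer of $T$ and $u\varepsilon$. Then
$$T\mu(e\otimes e)=\Phi(Te\otimes e)=\Phi(u\varepsilon e\otimes e)=\varepsilon e\otimes Te=u\varepsilon\mu(e\otimes e).$$
Also $Tu=u=u\varepsilon u$. So $\mu(e\otimes e)$ and $u$ factor through $e$. Since $e$ is monic, this makes $E$ a submonoid.

For $T'=\mathrm{id}*S$ we obtain $T'\mu=\Psi(H\otimes T')$ and $\Psi(H\otimes u\varepsilon)=T'\otimes\varepsilon$. The same computation then applies. ∎

**Proposition 4.** *Assume (F) and (R), and let $\mathcal C$ have equalizers and countable colimits. Then $\mathrm{Hopf}(\mathcal C)$ is reflective in $\mathrm{Bimon}(\mathcal C)$.*

*Proof.* As in the constructions of Takeuchi [Tak] and Manin [M], we adjoin a sequence of inverses. Here we adjoin them one at a time.

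*Step 0: imposing relations.* Let $P$ be a monoid and $f_n,g_n:X_n\to P$ countably many pairs in $\mathcal C$. Apply (R) to the coequalizer of $\coprod X_n\rightrightarrows P$. This gives a universal monoid homomorphism out of $P$ that equalizes all the pairs.

*Step 1: adjoining one inverse.* Let $K$ be a bimonoid, and let $\mathcal D$ be the category of convolution-invertible monoid homomorphisms $f:K\to Q$. Let $a,b:K\to F(K\sqcup K)$ be the two canonical morphisms, and impose the relations
$$a\mu=\mu(a\otimes a),\qquad au=u,\qquad a*b=u\varepsilon=b*a.$$
Since convolution inverses are unique, the resulting homomorphism $\lambda:K\to LK$ is initial in $\mathcal D$.

The category $\mathcal D$ contains $\varepsilon$. If it contains $f$ and $f'$, it contains the monoid homomorphism
$$(f\otimes f')\Delta=(f\otimes u)*(u\otimes f'),$$
which is a product of invertible elements. By Lemma 1, $LK$ is a bimonoid and $\lambda$ is universal among convolution-invertible bimonoid homomorphisms out of $K$.

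Every bimonoid homomorphism $f$ from $K$ to a Hopf monoid $H'$ has the convolution inverse $S_{H'}f$. Therefore $\lambda$ induces a bijection
$$\mathrm{Bimon}(LK,H')\cong\mathrm{Bimon}(K,H'). \tag{4}$$

*Step 2: iteration.* Put $K_0=K$ and $K_{n+1}=LK_n$, with the maps $\lambda_n:K_n\to K_{n+1}$. This chain has a colimit $(j_n:K_n\to H)$ in $\mathrm{Mon}(\mathcal C)$. To construct it, impose on $F(\coprod K_n)$ the relations saying that the canonical morphisms are monoid homomorphisms and form a cocone.

Apply Lemma 1 to the category of cocones. It shows that $H$ is a bimonoid and is also the colimit in $\mathrm{Bimon}(\mathcal C)$. By (4), $j_0$ induces a bijection $\mathrm{Bimon}(H,H')\cong\mathrm{Bimon}(K,H')$ for every Hopf monoid $H'$.

*Step 3: the antipode.* Each $j_n=j_{n+1}\lambda_n$ has a convolution inverse $s_n$, because $\lambda_n$ is invertible and $j_{n+1}$ is a monoid homomorphism. As $\lambda_n$ is a comonoid homomorphism, $s_{n+1}\lambda_n=s_n$.

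By Lemma 2, the $s_n$ form a cocone of monoid homomorphisms into $H^{\rm op}$. So there is a monoid homomorphism $S:H\to H^{\rm op}$ with $Sj_n=s_n$. Then
$$(S*\mathrm{id})j_n=s_n*j_n=u\varepsilon j_n.$$
The cocone $(j_n)$ therefore factors through the submonoid $e:E\to H$ of Lemma 3. The colimit property gives a section of $e$, whence $S*\mathrm{id}=u\varepsilon$. In the same way $\mathrm{id}*S=u\varepsilon$. Thus $H$ is a Hopf monoid, and $j_0$ is the reflection of $K$. ∎

## 3. Proof of Theorem A

**Part 1.** Put $\sigma=(B\otimes\eta_U)\rho:A\to B\otimes FU$. Let
$$f_\omega,\ g_\omega:A^{\otimes s(\omega)}\to B^{\otimes t(\omega)}\otimes FU$$
be the two sides of (1) for this $\sigma$. For a monoid homomorphism $h:FU\to Q$, induction on $n$ gives
$$((B\otimes h)\sigma)^{[n]}=(B^{\otimes n}\otimes h)\sigma^{[n]}.$$
So $\mathsf M(\rho)$ is isomorphic to the category of monoid homomorphisms $h$ out of $FU$ that solve the system
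$$(B^{\otimes t(\omega)}\otimes h)f_\omega=(B^{\otimes t(\omega)}\otimes h)g_\omega\qquad(\omega\in\Omega).$$
If $\mathsf M(\rho)$ is nonempty, this system has a universal solution $p:FU\to W$ in $\mathcal C$. The morphism $p$ is epic, and $h$ is a solution exactly when it factors through $p$. Condition (R) now gives an initial object.

**Part 2.** We use [AGV, Lemma 4.33], which holds in every braided monoidal category. It states that $A\cong A\otimes\mathbf 1$ is a comeasuring, and that $(\sigma_1\otimes Q_2)\sigma_2$ is a comeasuring whenever $\sigma_i:A\to A\otimes Q_i$ are comeasurings for $i=1,2$.

The first assertion shows that $(\mathbf 1,\varepsilon)$ lies in $\mathsf M(\rho)$. For objects $(Q_i,\tau_i)$ of $\mathsf M(\rho)$, put $\sigma_i=(A\otimes\tau_i)\rho$. Coassociativity of $\rho$ gives
$$(A\otimes(\tau_1\otimes\tau_2)\Delta)\rho=(\sigma_1\otimes Q_2)\sigma_2.$$
So $\mathsf M(\rho)$ is closed under the product of Lemma 1, and its category of comonoids is $\mathsf B(\rho)$. Apply part 1 and Lemma 1.

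**Part 3.** Reflectivity is Proposition 4. If $(K,\tau)$ is initial in $\mathsf B(\rho)$ and $j:K\to H$ is the reflection, then $(H,j\tau)$ is initial in $\mathsf H(\rho)$. ∎

## 4. Checking the hypotheses

**Lemma 5.** *In a category with small products, let $Z$ be a nonempty class of morphisms out of $W$. Suppose that:*

* *the tuple $W\to\prod Y_i$ of any nonempty small family in $Z$ lies in $Z$;*
* *there is a set $Z_0\subseteq Z$ of epimorphisms such that each member of $Z$ factors through a member of $Z_0$.*

*Then $Z$ has a universal member.*

*Proof.* The tuple of all members of $Z_0$ factors through some $p\in Z_0$. Hence every member of $Z$ factors through $p$, and does so uniquely since $p$ is epic. ∎

**Proposition 6.**

1. *Very flat objects include $\mathbf 1$ and are closed under $\otimes$. They form an eliminable class if $\mathcal C$ has small products, is cowellpowered, and has (epi, mono) factorizations.*
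2. *P1, P3, P4\*, P5 and P8 imply (E).*
3. *P1, P3, P4\* and P5\* imply (R).*
4. *If (F) holds and $\mathrm{Mon}(\mathcal C)$ has pushouts, then (R) holds.*

*Proof.* (1) The first assertion is immediate. Let $Z$ be the nonempty class of solutions of a system (2) with all $M_i$ very flat. Product projections are jointly monic, so $Z$ is closed under tuples. If $z\in Z$ factors as $z=mp$ with $m$ monic and $p$ epic, then $p\in Z$, because every $M_i\otimes m$ is monic. Cowellpoweredness now provides the set $Z_0$ of Lemma 5.

(2) A family is jointly monic exactly when its tuple is monic. So P5 and P8 together say precisely that every object is very flat. Apply (1).

(3) Let $Z$ be the class of monoid homomorphisms out of $Q$ that factor through $p$. It contains the homomorphism to the terminal object and is closed under tuples.

Factor $h\in Z$ as $h=m\pi$, with $\pi$ epic and $m$ an extremal monomorphism of $\mathcal C$. Under P3 and P5\*, the middle object has a unique monoid structure making $m$ and $\pi$ homomorphisms [AGV, Proposition 4.4]. Diagonal fill-in of $p$ against $m$ shows that $\pi\in Z$. By P4\*, Lemma 5 applies in $\mathrm{Mon}(\mathcal C)$.

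(4) Take the pushout of the counit $FQ\to Q$ and $Fp:FQ\to FW$. A cocone on this span is a monoid homomorphism $h:Q\to Q'$ together with a morphism $h':W\to Q'$ satisfying $h'p=h$. Since $p$ is epic, $h'$ is determined by $h$. ∎

**Proof of Theorem C.** We use the following standard facts from [AR].

* Inserters and equifiers of accessible functors are accessible categories, with accessible forgetful functors (2.72, 2.76).
* An accessible category that is complete or cocomplete is locally presentable (2.47).
* A functor between locally presentable categories has a left adjoint if it is continuous and accessible (1.66). It has a right adjoint if it is cocontinuous, by the special adjoint functor theorem.
* A locally presentable category is complete, cocomplete, wellpowered and cowellpowered, and has (epi, mono) factorizations (Chapter 1).

The categories $\mathrm{Mon}(\mathcal C)$ and $\mathrm{Comon}(\mathcal C)$ are obtained by inserting the structure maps and equifying the axioms. This involves only the functors $X\mapsto X^{\otimes n}$ with $0\le n\le3$, so both categories are accessible.

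The forgetful functor creates limits in the first case and colimits in the second. Hence both categories are locally presentable, and free monoids and cofree comonoids exist.

Thus both $\mathcal C$ and $\mathcal C^\vee$ satisfy (F), and both satisfy (R) by Proposition 6(4). Proposition 4, applied to each, gives part 1. Proposition 6(1) and Theorem A give part 2.

If $\mathcal C$ is closed, then each $-\otimes M$ is a left adjoint and so preserves jointly epic families. Every object of $\mathcal C^\vee$ is then very flat, and Theorem A applies to $\mathcal C^\vee$.

Finally, every action on $A$ comes from the evaluation action $[A,A]\otimes A\to A$ through a unique monoid homomorphism. The universal acting Hopf monoid of the evaluation action is therefore terminal among all Hopf monoid actions on $A$. ∎

In particular, $(\mathbb Z\text{-}\mathrm{Mod})^\vee$ satisfies (F), (R) and (E) but not P5\*. So our hypotheses are strictly weaker than those of [AGV].

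## 5. Necessity

For the next two lemmas, let $\mathcal C$ be additive with equalizers, and assume (F). Idempotents split in $\mathcal C$, since it has equalizers.

Fix $x:X\to M\otimes W$, and consider the equation
$$(M\otimes z)x=0. \tag{5}$$
Let $U=\mathbf 1\oplus W$, with inclusions $\gamma:\mathbf 1\to U$ and $w:W\to U$. Make $U$ a comonoid by
$$\Delta\gamma=\gamma\otimes\gamma,\qquad \Delta w=w\otimes\gamma+\gamma\otimes w,\qquad\varepsilon\gamma=\mathrm{id},\qquad\varepsilon w=0.$$
Say that a $U$-comodule structure $\rho$ on an $\Omega$-magma *encodes* $x$ if, for every monoid $Q$ and every $\tau:U\to Q$,
$$(Q,\tau)\in\mathsf M(\rho)\iff \tau\gamma=u\ \text{ and }\ \tau w\text{ solves (5)}.$$

**Lemma 7.** *Every $x$ is encoded by a tensor-epimorphic comodule structure.*

*Proof.* Let $A=\mathbf 1\oplus W\oplus X\oplus M$, with inclusions $i_1,i_W,i_X,i_M$ and projections $p_1,p_W,p_X,p_M$. Give it the two operations
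$$i_1:\mathbf 1\to A,\qquad \omega=(i_M\otimes i_W)\,x\,p_X:A\to A\otimes A.$$
Define
$$\rho=A\otimes\gamma+(i_1\otimes w)p_W:A\to A\otimes U.$$
Clearly $(A\otimes\varepsilon)\rho=\mathrm{id}$. Both $(\rho\otimes U)\rho$ and $(A\otimes\Delta)\rho$ equal
$$A\otimes\gamma\otimes\gamma+(i_1\otimes w\otimes\gamma+i_1\otimes\gamma\otimes w)p_W.$$
So $\rho$ is a comodule structure.

For $\tau:U\to Q$, put $\sigma=(A\otimes\tau)\rho$. Then $(p_1\otimes Q)\sigma i_1=\tau\gamma$ and $(p_1\otimes Q)\sigma i_W=\tau w$. So $\sigma$ determines $\tau$, and $\rho$ is a tensor epimorphism.

Now let $Q$ be a monoid. Condition (1) for the operation $i_1$ reads $i_1\otimes\tau\gamma=i_1\otimes u$, that is, $\tau\gamma=u$. Assume this, and put $z=\tau w$. Then
$$\sigma i_M=i_M\otimes u,\qquad \sigma i_W=i_W\otimes u+i_1\otimes z.$$
Since $\omega i_1=0$, we have $(\omega\otimes Q)\sigma=\omega\otimes u$. On the other hand,
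$$\sigma^{[2]}\omega=\omega\otimes u+(i_M\otimes i_1\otimes Q)(M\otimes z)\,x\,p_X.$$
Here $i_M\otimes i_1\otimes Q$ is split monic and $p_X$ is split epic. So condition (1) for $\omega$ is equivalent to (5). ∎

**Lemma 8.** *Suppose that $\rho$ encodes $x$, and that one of $\mathsf M(\rho)$, $\mathsf B(\rho)$, $\mathsf H(\rho)$ has an initial object. Then (5) has a universal solution.*

*Proof.* We test the initial object against free monoids.

*Free monoids are Hopf monoids.* For an object $Y$, define monoid homomorphisms $\Delta:FY\to FY\otimes FY$, $\varepsilon:FY\to\mathbf 1$ and $S:FY\to(FY)^{\rm op}$ by
$$\Delta\eta=\eta\otimes u+u\otimes\eta,\qquad\varepsilon\eta=0,\qquad S\eta=-\eta.$$
The comonoid axioms are equations between monoid homomorphisms, and they hold after precomposition with $\eta$. So $FY$ is a bimonoid. For the same reason, $Fa$ is a bimonoid homomorphism for every $a:Y\to Y'$.

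We have $(S*\mathrm{id})\eta=(\mathrm{id}*S)\eta=0=u\varepsilon\eta$. So $\eta$ factors through both submonoids of Lemma 3. By freeness their inclusions have sections, so $S$ is an antipode.

*A natural retraction.* Give $\mathbf 1\oplus Y$ the monoid structure whose unit is the first inclusion and whose product vanishes on $Y\otimes Y$. The inclusion of $Y$ extends to a homomorphism $FY\to\mathbf 1\oplus Y$. Projecting onto $Y$ gives a morphism $\pi_Y:FY\to Y$, natural in $Y$, with $\pi_Y\eta=\mathrm{id}$.

*Using initiality.* For a solution $z:W\to Y$ of (5), define $\tau_z:U\to FY$ by $\tau_z\gamma=u$ and $\tau_zw=\eta z$. This is a comonoid homomorphism, so $(FY,\tau_z)$ is an object of all three categories. In each of them, a morphism $a:Y\to Y'$ gives a morphism $Fa:(FY,\tau_z)\to(FY',\tau_{az})$.

Let $(K,\tau_0)$ be the given initial object. Put $z_0=\tau_0w$, which solves (5). Let $\phi_z:K\to FY$ be the unique morphism to $(FY,\tau_z)$. By uniqueness, $\phi_{az}=(Fa)\phi_z$. Hence $r_z=\pi_Y\phi_z:K\to Y$ satisfies
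$$r_zz_0=z,\qquad r_{az}=a\,r_z.$$

Put $e=r_{z_0}:K\to K$. Then $ez_0=z_0$ and $e^2=r_{ez_0}=e$. Write $e=iq$ with $qi=\mathrm{id}$, and put $p=qz_0$. This is a solution of (5), and every solution $z$ factors as $z=(r_zi)p$.

For uniqueness, note that $r_{ap}=aqe=aq$ for every $a$. So $ap=a'p$ implies $aq=a'q$, and hence $a=a'$. Thus $p$ is universal. ∎

**Proof of Theorem B.**

(1) Take $B=\mathbf 1$. A terminal object is a monoid, so both categories $\mathsf M(\rho)$ below are nonempty.

First let $\Omega=\varnothing$, $A=U$ and $\rho=\mathrm{id}_U$. An initial object of $\mathsf M(\rho)$ is a free monoid on $U$. This gives (F).

Next let $\Omega=\{\mu,u\}$, let $A=Q$ be a monoid, and let $\rho=p:Q\to W=\mathbf 1\otimes W$ be an epimorphism. Then $\rho$ is a tensor epimorphism, and $\mathsf M(\rho)$ is the category of monoid homomorphisms out of $Q$ that factor through $p$. This gives (R).

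(2) By Theorem A, conditions (F), (R) and (E) imply (LM), (LB) and (LH). In view of part 1, it remains to deduce (E) from (F) and any one of these three statements.

Given a system (2), put $X=\coprod X_i$ and $M=\coprod M_i$, with inclusions $\kappa_i:M_i\to M$. Let $x:X\to M\otimes W$ have the components $(\kappa_i\otimes W)(f_i-g_i)$. Each $\kappa_i$ is split monic, so the system is equivalent to the single equation (5). Lemmas 7 and 8 give a universal solution.

(3) A wellpowered abelian category is cowellpowered. So P5 and P8 imply (E), by Proposition 6.

Conversely, assume (E). Let $(m_i:W\to Y_i)$ be jointly monic, and let $x:X\to M\otimes W$ satisfy $(M\otimes m_i)x=0$ for all $i$. The universal solution $p$ of (5) is epic. It is also monic, since all the $m_i$ factor through it. So $p$ is invertible, and $x=0$. Thus every $M$ is very flat, which is P5 and P8. ∎

## 6. Modules over a commutative ring

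A $k$-module $M$ is Mittag-Leffler if and only if all the maps $M\otimes\prod Y_i\to\prod(M\otimes Y_i)$ are injective ([RG]; [St, Tag 059M]). So "very flat" means "flat and Mittag-Leffler". Projective modules of any rank are examples. The link between such modules and universal solutions of (5) goes back to Raynaud and Gruson, in the language of smallest submodules supporting a tensor.

**Proof of Theorem D.** If $M$ is very flat, so is $M\oplus k^n$. Thus 1 implies 2 by Theorem C(2). Clearly 2 implies 3.

Assume 3. Let $w_1,\dots,w_n$ be the standard basis of $W=k^n$, and let $x=\sum m_j\otimes w_j$ be any element of $M\otimes W$. We encode $x$ by a commutative algebra. Put
$$A=k1\oplus N,\qquad N=ka\oplus kd\oplus\bigoplus_{j=1}^n kb_j\oplus M.$$
Let $1$ be the unit, let $b_jd=db_j=m_j$, and let all other products of the displayed summands of $N$ be zero. Then $N^2\subseteq M$ and $NM=MN=0$. So $A\cong M\oplus k^{n+3}$ is commutative and associative.

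With $U=k\gamma\oplus W$ as in Section 5, define
$$\rho(a)=a\otimes\gamma+\sum_j b_j\otimes w_j,$$
and $\rho(y)=y\otimes\gamma$ on all other summands of $A$. This is a comodule structure. It is a tensor epimorphism, because $\sigma=(A\otimes\tau)\rho$ determines $\tau(\gamma)$ and the $\tau(w_j)$ as coefficients of $\sigma(a)$.

Let $\tau$ take values in an algebra. Then $\sigma$ is unital exactly when $\tau(\gamma)=1$. In that case, multiplicativity can fail only on the products $ad=da=0$, for which
$$\sigma(a)\sigma(d)=\sigma(d)\sigma(a)=\sum_j m_j\otimes\tau(w_j).$$
So $\rho$ encodes $x$. By Lemma 8, equation (5) has a universal solution $p$, which is a surjection out of $k^n$.

Now let $(f_i:Y\to Y_i)$ be jointly injective, and let $\xi=\sum m_j\otimes y_j\in M\otimes Y$ be killed by every $M\otimes f_i$. Apply the above to these $m_j$, and define $z:k^n\to Y$ by $z(w_j)=y_j$.

Every $f_iz$ solves (5), and so vanishes on $\ker p$. Hence $z$ vanishes on $\ker p$ and factors through $p$. Therefore $\xi=(M\otimes z)x=0$. So $M$ is very flat, which is statement 1.

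It remains to prove the last assertion. By Theorem B, each of (LM), (LB), (LH) is equivalent to every module being very flat. This holds over a finite product of fields, where every module is projective.

Conversely, suppose it holds, and let $I$ be an ideal. The element $1\otimes(r)_{r\in I}$ of $(k/I)\otimes k^I$ is killed by all projections, so it is zero. Thus $(r)_{r\in I}\in I\cdot k^I$, which shows that $I$ is finitely generated. Then $k/I$ is finitely presented and flat, hence projective. So every ideal is a direct summand, and $k$ is a finite product of fields. ∎

**Example.** Take $k=\mathbb Z$, $M=\mathbb Z/2$, $n=1$ and $m_1=1$. The construction gives the ring
$$A=\mathbb Z[a,b,d]/(a^2,\ ab,\ ad,\ b^2,\ d^2,\ 2bd),$$
which is finitely generated as an abelian group, together with a tensor-epimorphic comodule structure $\rho$.

Equation (5) says that $z(1)\in2Y$. A universal solution would be surjective. It would also be injective, because multiplication by $2$ on $\mathbb Z$ is a solution. This would force $1\in2\mathbb Z$. So $\rho$ has no universal comeasuring algebra, no universal coacting bialgebra and no universal coacting Hopf algebra.

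## 7. The restriction by $\rho$ cannot be dropped

Individual infinite-dimensional algebras without an unrestricted universal coacting bialgebra or Hopf algebra are known [AGV2, §4.5]. Gordienko and Pekarsky showed that $k[x]$ has no such Hopf algebra [GP, Theorem 6.1]. For bialgebras, the failure is general.

**Proposition 9.** *A unital associative algebra $A$ over a field $k$ has an initial unital bialgebra coaction if and only if $\dim A<\infty$.*

*Proof.* The "if" direction is due to Tambara [Tam].

Suppose that $\dim A=\infty$ and that $\rho_0:A\to A\otimes K_0$ is initial. Choose $a\notin k1$. Choose a finite-dimensional subspace $A_0$ containing $1$ such that $\rho_0(a)\in A_0\otimes K_0$, and choose $b\notin A_0$.

Let $Q=A\oplus(A\otimes A)$ be the square-zero extension of $A$ by the outer bimodule $A\otimes A$. The map $\partial y=y\otimes1-1\otimes y$ is a derivation. Hence
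$$\sigma:A\to A\otimes Q,\qquad \sigma(y)=1\otimes y+b\otimes\partial y,$$
is a unital algebra homomorphism. Since $\partial a\ne0$, we have $\sigma(a)\notin A_0\otimes Q$.

Extend $e_0=1$, $e_1=b$ to a basis $(e_l)_{l\in I}$ of $A$. Let $U$ have a basis consisting of $\gamma$ and symbols $v_{0l},v_{1l}$ for $l\in I$. Put $v_{ml}=\delta_{ml}\gamma$ for $m\ne0,1$. The matrix $(v_{ml})$ is column-finite, and the formulas
$$\Delta v_{ml}=\sum_r v_{mr}\otimes v_{rl},\qquad\varepsilon(v_{ml})=\delta_{ml},\qquad\rho(e_l)=\sum_m e_m\otimes v_{ml}$$
consistently define a coalgebra $U$ and a comodule structure $\rho$.

We have $\sigma=(A\otimes\tau)\rho$, where $\tau(\gamma)=0$, $\tau(v_{0l})=e_l$ and $\tau(v_{1l})=\partial e_l$. By Theorem A(2), $\sigma$ factors through a bialgebra coaction on $A$, and hence through $\rho_0$. So $\sigma(a)\in A_0\otimes Q$, a contradiction. ∎
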